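# The adiabatic expansion of the minimal action by iterating the frozen problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siburg proved that, in the rotational regime, the effective Hamiltonian and the minimal action of a slowly varied system with one degree of freedom have asymptotic expansions to all orders in the slowness. The first correction is given by the Berry phase. We give a short proof. The quadrature that produces the frozen invariant curves, when repeated, produces every order. The one estimate needed follows from the fact that two graphs with the same mean intersect. For analytic Hamiltonians, the same iteration shows that the mode-locking intervals are exponentially short.

## 1. Statements and previous work

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $S^1=\mathbb R/\mathbb Z$. As in [S], let $H_\delta(x,p,s)$ be $C^\infty$ in $(x,p,s,\delta)\in\mathbb T\times\mathbb R\times S^1\times[0,\delta_0]$, with
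$$0<\gamma\le\partial_p^2H_\delta\le\Gamma,\qquad |\partial_xH_\delta|\le C(1+|p|).$$
Write $H_\delta=H_0+\delta H^{(1)}+\delta^2H^{(2)}+\cdots$ for its Taylor expansion. The slowly varied system is $H_\delta(x,p,\delta t)$. For a class $c\in\mathbb R$ and a function $u$ on $\mathbb T\times S^1$, put
$$F_u=\delta\,\partial_su+H_\delta(x,c+\partial_xu,s).$$
For $\delta>0$ there is a unique constant $\alpha_\delta(c)$ for which the cell problem $F_w=\alpha_\delta(c)$ has a Lipschitz viscosity solution $w$ [EG, Thm. 2.1]. Let $\beta_\delta(\rho)=\sup_c(\rho c-\alpha_\delta(c))$.

Let $I$ be an open interval of *rotational* classes. This means that for all $(c,s)\in I\times S^1$, the frozen Hamiltonian $H_0(\cdot,\cdot,s)$ has an invariant curve
$$\mathcal T_{c,s}=\operatorname{graph}\bigl(c+\partial_xv(c,\cdot,s)\bigr),\qquad v(c,0,s)=0,$$
without rest points. Let $h(c,s)$ be its energy and $X=\partial_pH_0\ne0$ the velocity along it. This setting includes Hypothesis (V) of [S], since (V2) and (V3) there exclude zeros of $X$.

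A bar denotes the mean over $x\in\mathbb T$. The frequency of $\mathcal T_{c,s}$ and the average with respect to its invariant probability measure $\mu_{c,s}$ are
$$\omega=1\big/\,\overline{1/X},\qquad \langle g\rangle=\omega\,\overline{g/X}.$$

Below, $k\ge0$ is any integer and $\mathcal C\subset I$ is any compact interval. Implied constants may depend on both. The main theorem of [S] is the following.

**Theorem 1** ([S, Thm. 3.6]). *There are $\Lambda_j\in C^\infty(I)$ such that*
$$\alpha_\delta(c)=\sum_{j=0}^k\delta^j\Lambda_j(c)+O(\delta^{k+1})\qquad(c\in\mathcal C,\ 0<\delta\le\delta_0),$$
*and*
$$\Lambda_0=\int_0^1h\,ds,\qquad \Lambda_1=K:=\int_0^1\bigl\langle\partial_sv+H^{(1)}(x,c+\partial_xv,s)\bigr\rangle\,ds .$$

We also prove the other three headline theorems of [S], grouped into two statements.

**Theorem 2** ([S, Thms. 4.2, 4.4]). *We have $\Lambda_0'=\int_0^1\omega\,ds$ and $\kappa:=\min_{\mathcal C\times S^1}\partial_c\omega>0$.*

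*(a) Uniformly for $c\in\mathcal C$, $0<\delta\le\delta_0$ and $\rho\in\partial\alpha_\delta(c)$,*
$$\rho=\sum_{j=0}^k\delta^j\Lambda_j'(c)+O(\delta^{k+1}).$$
*Thus the advance per cycle, $\rho/\delta$, is the dynamical angle $\delta^{-1}\int_0^1\omega\,ds$ plus the Hannay angle $K'(c)$, up to $O(\delta)$.*

*(b) If $c_1<c_2$ lie in $\mathcal C$ and $\rho_i\in\partial\alpha_\delta(c_i)$, then*
$$\rho_2-\rho_1\ge\tfrac\kappa2(c_2-c_1)-O(\delta^{k+1}).$$
*Hence each locking interval $\{c\in\mathcal C:\rho\in\partial\alpha_\delta(c)\}=\mathcal C\cap\partial\beta_\delta(\rho)$ has length $O(\delta^{k+1})$, uniformly in $\rho\in\mathbb R$.*

*(c) There are smooth functions $B_j$ on $J=\Lambda_0'(I)$ such that, as $\delta\to0$, locally uniformly in $\rho\in J$ and for all $c\in\partial\beta_\delta(\rho)$,*
$$\beta_\delta(\rho)=\sum_{j=0}^k\delta^jB_j(\rho)+O(\delta^{k+1}),\qquad c=\sum_{j=0}^k\delta^jB_j'(\rho)+O(\delta^{k+1}).$$
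*Here $B_0$ is the Legendre transform of $\Lambda_0$. With right-hand sides evaluated at $c_0(\rho)=(\Lambda_0')^{-1}(\rho)$,*
$$B_1=-K,\qquad B_1'=-\frac{K'}{\Lambda_0''},\qquad B_2=\frac{(K')^2}{2\Lambda_0''}-\Lambda_2 .$$

*(d) Theorem 1 and (a)–(c) hold, with the same coefficients, for Mather's $\alpha$-function and minimal action, defined by invariant measures. In particular, they apply to the class and rotation number of every minimizing measure in the stated ranges.*

**Theorem 3** ([S, Thm. 6.1]). *If $H$ is independent of $\delta$ and $c\in I$, then $s\mapsto(\mathcal T_{c,s},\mu_{c,s})$ is an isodrastic loop of positively weighted curves with period group $2\pi c\mathbb Z$. Its Berry phase in Weinstein's sense is $-K(c)$ modulo $2\pi c\mathbb Z$.*

### Previous work

The geometric angle is due to Hannay [Ha] and Berry [B1]; see [GKM] for a rigorous dynamical treatment. Evans and Gomes [EG] proved $\alpha_\delta\to\Lambda_0$ and proposed $\Lambda_1=K$ formally. To my knowledge, Siburg's is the only previous proof of Theorems 1–3.

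His proof first solves the frozen problem and develops its linear theory, namely an invariant density and smooth solvability of a cohomological equation. It then inserts a two-scale series into $H_\delta$, expands the composition, and cancels the terms order by order through a hierarchy of correctors. To reach minimizing measures, it identifies the two definitions of $\alpha_\delta$ and describes the subdifferential [S, Prop. 2.4]. That step uses the Lax–Oleinik semigroup, a priori velocity bounds, compactness of the supports of minimizing measures, and Danskin's theorem.

### What is new

1. **The frozen problem suffices.** We prove Theorem 1 by repeating the frozen quadrature, formula (4) below. The proof has no series ansatz and no cohomological equation to solve. An intersection argument replaces the order-by-order cancellation. Siburg's recursion for the coefficients is recovered afterwards.

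2. **The identification of the two $\alpha$-functions is not needed.** We use only convexity and the inequality (1), and both are checked directly for each definition.

3. **An exponential bound.** For analytic $H$, the iteration gives the exponentially small locking intervals expected in [S, Rem. 4.3(b)]. This is Section 5, which is not used for Theorems 1–3.

Evaluating a slow derivative on the previous iterate is the idea of the Fraser–Roussel method for slow manifolds [F, KK]. Berry's adiabatic iteration [B2] is similar in spirit. Inequality (1) and the frozen quadrature are classical and are also used in [S]. The convex-duality argument in Section 3 and the action computation in Section 4 are shortened versions of Siburg's. No result of [S] is assumed.

## 2. Proof of Theorem 1

**Comparison.** Let $u\in C^1(\mathbb T\times S^1)$. The definition of a viscosity solution, applied at a maximum and at a minimum of $w-u$, gives
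$$\min F_u\le\alpha_\delta(c)\le\max F_u. \tag{1}$$
If $E\in C(S^1)$ has mean $A$, apply (1) to $u+\delta^{-1}\int_0^s(A-E)$. This gives
$$\Bigl|\alpha_\delta(c)-\int_0^1E\,ds\Bigr|\le\max|F_u-E|. \tag{2}$$
By (1) with $u=0$, the functions $\alpha_\delta$ are locally bounded, uniformly in $\delta$. It therefore suffices to treat small $\delta$.

**The frozen problem.** For $e>\min_pH_\delta(x,p,s)$, the equation $H_\delta(x,p,s)=e$ has two roots $P^\pm_\delta(x,e,s)$, one on each side of the minimum point. They are smooth and strictly monotone in $e$, with $\partial_eP^\pm_\delta=1/\partial_pH_\delta$.

Since $X\neq0$, the curve $\mathcal T_{c,s}$ is the graph of $P_0^\pm(\cdot,h,s)$ for one of the signs. Hence
$$\overline{P_0^\pm(\cdot,h,s)}=c. \tag{3}$$
The left side has nonzero derivative in $h$. So, for each sign, solvability of (3) is an open condition on $(c,s)$. It cannot hold for both signs, because the minimum point separates the two branches. By connectedness, one sign serves on all of $I\times S^1$, and we drop it from the notation. By the implicit function theorem $h$ is smooth, and therefore so is $v$.

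**The iteration.** Call a function of $(c,x,s,\delta)$ *smooth* if it is $C^\infty$ on $\mathcal C\times\mathbb T\times S^1\times[0,\delta_1]$ for some $\delta_1>0$. A smooth function is $O(\delta^n)$ exactly when its $\delta$-derivatives of order less than $n$ vanish at $\delta=0$. Such an estimate may therefore be differentiated in $s$.

Put $u_{-1}=0$. For $n\ge0$, define $E_n(c,s,\delta)$ and $u_n(c,x,s,\delta)$ by
$$\boxed{\;c+\partial_xu_n=P_\delta(x,\,E_n-f_n,\,s),\qquad f_n:=\delta\,\partial_su_{n-1},\qquad u_n|_{x=0}=0.\;} \tag{4}$$
The function $u_n$ is periodic in $x$ exactly when $\overline{P_\delta(\cdot,E_n-f_n,s)}=c$. This is a strictly monotone scalar equation for $E_n$, and at $\delta=0$ it is (3). The implicit function theorem and compactness give a smooth solution $E_n=h+O(\delta)$. Integrating in $x$ gives a smooth $u_n=v+O(\delta)$.

**Each step gains one order.** We claim that
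$$u_n-u_{n-1}=O(\delta^n).$$
This is trivial for $n=0$. If it holds for $n$, then
$$f_{n+1}-f_n=\delta\,\partial_s(u_n-u_{n-1})=O(\delta^{n+1}).$$
For fixed $(c,s,\delta)$, the functions $c+\partial_xu_{n+1}$ and $c+\partial_xu_n$ have the same mean, so they agree at some $x$. Since $P_\delta$ is injective in $e$, at that point
$$E_{n+1}-E_n=f_{n+1}-f_n .$$
The left side does not depend on $x$, so $E_{n+1}-E_n=O(\delta^{n+1})$. Since $\partial_eP_\delta$ is bounded near $e=h$, formula (4) now gives $u_{n+1}-u_n=O(\delta^{n+1})$. This proves the claim.

**Conclusion.** Equation (4) says that $H_\delta(x,c+\partial_xu_n,s)=E_n-f_n$. Hence
$$F_{u_n}-E_n=f_{n+1}-f_n=O(\delta^{n+1}). \tag{5}$$
By (2),
$$\alpha_\delta(c)=A_n(c,\delta)+O(\delta^{n+1}),\qquad A_n:=\int_0^1E_n\,ds. \tag{6}$$
The function $A_n$ is smooth, so Taylor's formula gives the expansion, with $\Lambda_0=\int_0^1h\,ds$. Coefficients of an asymptotic expansion are unique. Thus the $\Lambda_j$ do not depend on $n\ge j$ or on $\mathcal C$, and they are smooth on $I$.

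Finally, differentiate (5), for $n=1$, with respect to $\delta$ at $\delta=0$:
$$\partial_\delta E_1=\partial_sv+H^{(1)}+X\,\partial_x\partial_\delta u_1 .$$
For periodic $g$ we have $\langle X\partial_xg\rangle=\omega\,\overline{\partial_xg}=0$. Applying $\langle\cdot\rangle$ and integrating in $s$ gives $\Lambda_1=K$. ∎

**Remark (the higher coefficients).** The recursion in [S, Thm. 3.6] can be read off from (5). Let $w_0=v,w_1,\dots,w_n$ be the Taylor coefficients of $u_n$. For $1\le j\le n$, the coefficient of $\delta^j$ in $F_{u_n}$ is $X\partial_xw_j+g_j$, where $g_j$ involves only $w_0,\dots,w_{j-1}$. By (5), this coefficient is independent of $x$, so it equals its average $\langle g_j\rangle$. Therefore
$$X\partial_xw_j=\langle g_j\rangle-g_j,\qquad \Lambda_j=\int_0^1\langle g_j\rangle\,ds .$$
For example,
$$g_2=\partial_sw_1+\tfrac12\partial_p^2H_0\,(\partial_xw_1)^2+\partial_pH^{(1)}\,\partial_xw_1+H^{(2)}.$$

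## 3. Proof of Theorem 2

**Convexity.** We recall the standard argument that $\alpha_\delta$ is convex. A Lipschitz viscosity solution satisfies its equation almost everywhere. So the convex combination $w$ of solutions for $c_1$ and $c_2$, with weights $t$ and $1-t$, satisfies
$$F_w\le\lambda:=t\alpha_\delta(c_1)+(1-t)\alpha_\delta(c_2)$$
almost everywhere, in the class $c=tc_1+(1-t)c_2$. By Jensen's inequality and local uniform continuity of $H_\delta$, the mollifications $u$ of $w$ satisfy $F_u\le\lambda+o(1)$. Then (1) gives $\alpha_\delta(c)\le\lambda$.

**Twist.** On $\mathcal T_{c,s}$ we have $\partial_eP_0=1/X$ and $\partial_e^2P_0=-\partial_p^2H_0/X^3$. Differentiating (3) twice in $c$ gives
$$\partial_ch=\omega,\qquad \partial_c\omega=\overline{\partial_p^2H_0\,(\omega/X)^3}>0 .$$
Thus $\Lambda_0'=\int_0^1\omega\,ds$, and $\Lambda_0''\ge\kappa>0$ on $\mathcal C$.

**Parts (a) and (b).** The convex functions $\alpha_\delta$ are locally bounded uniformly in $\delta$, hence so are their subgradients. Again only small $\delta$ matters.

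Put $\varepsilon=\delta^{k+1}$ and construct $A=A_{2k+1}$ on an interval slightly larger than $\mathcal C$. By (6), $\alpha_\delta=A+O(\varepsilon^2)$ there. Every $\rho\in\partial\alpha_\delta(c)$ satisfies
$$\frac{\alpha_\delta(c)-\alpha_\delta(c-\varepsilon)}{\varepsilon}\le\rho\le\frac{\alpha_\delta(c+\varepsilon)-\alpha_\delta(c)}{\varepsilon}.$$
Both quotients equal $\partial_cA+O(\varepsilon)$. So, on $\mathcal C$ and for small $\delta$,
$$\rho=\partial_cA(c,\delta)+O(\varepsilon),\qquad \partial_c^2A=\Lambda_0''+O(\delta)\ge\kappa/2. \tag{7}$$
Taylor's formula in $\delta$ gives (a), and the mean value theorem in $c$ gives (b).

**Part (c).** Let $\rho$ range over a compact interval $\mathcal J\subset J$, and choose $\mathcal C$ with $c_0(\mathcal J)$ in its interior. For small $\delta$, the equation $\partial_cA(\hat c,\delta)=\rho$ has a smooth solution $\hat c(\rho,\delta)\in\mathcal C$ with $\hat c(\rho,0)=c_0(\rho)$. The smooth function $B=\rho\hat c-A(\hat c,\delta)$ satisfies
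$$\partial_\rho B=\hat c,\qquad \partial_\delta B=-(\partial_\delta A)(\hat c,\delta). \tag{8}$$

By (a), for small $\delta$ the subgradients of $\alpha_\delta$ are less than $\rho$ at the left end of $\mathcal C$ and greater than $\rho$ at the right end. So the concave function $c\mapsto\rho c-\alpha_\delta(c)$ attains its maximum over $\mathbb R$, and does so only in $\mathcal C$. Its maximizers $c$ form the set $\partial\beta_\delta(\rho)$ and satisfy $\rho\in\partial\alpha_\delta(c)$. By (7) and (6),
$$c=\hat c+O(\varepsilon)=\partial_\rho B+O(\varepsilon),\qquad \beta_\delta(\rho)=\rho c-\alpha_\delta(c)=B+O(\varepsilon).$$
Taylor's formula for $B$ gives both expansions. By uniqueness, their coefficients are independent of the choices made.

Taking $k\ge2$ in (8) gives $B_1=-K(c_0)$ and $2B_2=-2\Lambda_2(c_0)-K'(c_0)B_1'$. Since $c_0'=1/\Lambda_0''(c_0)$, the stated formulas follow.

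**Part (d).** Let $L(x,\dot x,s)$ be the Lagrangian of $H_\delta$. Its Euler–Lagrange flow on $\mathbb T\times\mathbb R\times S^1$, with $\dot s=\delta$, is complete because $|\dot p|\le C(1+|p|)$. Mather's function is
$$\alpha^M_\delta(c)=\sup_\mu\int(c\dot x-L)\,d\mu,$$
where $\mu$ runs over the invariant probability measures of finite action. Its convex conjugate is the minimal action [M, Thm. 1].

As a supremum of affine functions, $\alpha_\delta^M$ is convex. A measure attaining the supremum is called $c$-minimizing. Its rotation number $\int\dot x\,d\mu$ is the slope of a supporting line at $c$, so it lies in $\partial\alpha^M_\delta(c)$. The arguments above used only convexity and (1), so it remains to check (1) for $\alpha^M_\delta$.

Put $\dot u=\dot x\,\partial_xu+\delta\,\partial_su$. Fenchel's inequality reads
$$c\dot x-L+\dot u\le F_u,\qquad\text{with equality if }\ \dot x=\partial_pH_\delta(x,c+\partial_xu,s).$$
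Invariance gives $\int\dot u\,d\mu=0$. Hence $\alpha_\delta^M(c)\le\max F_u$.

For the lower bound, solve the differential equation of the equality case on $[0,T]$, with $s=\delta t$. The solution satisfies
$$\frac1T\int_0^T(L-c\dot x)\,dt\le-\min F_u+\frac{2\max|u|}{T}.$$
By Tonelli's theorem for complete flows [M, §2], among curves with the same lifted endpoints there is one of least action, and it is an orbit. This orbit satisfies the same bound.

The function $L-c\dot x$ is continuous and has compact sublevel sets. The time averages along these orbits are therefore tight as $T\to\infty$. Any weak limit $\mu$ is invariant, by the Krylov–Bogolyubov argument, and lower semicontinuity gives $\int(L-c\dot x)\,d\mu\le-\min F_u$. Thus $\alpha^M_\delta(c)\ge\min F_u$. ∎

## 4. Proof of Theorem 3

As in [S, §6], we take Weinstein's average-action formula [W, Thm. 7.1] as the definition of the Berry phase. Suppose a Hamiltonian isotopy carries a weighted curve around the loop and returns each of its points to its starting position. Then the loop is isodrastic. Its Berry phase is the weighted average of $\oint p\,dx$ over the trajectories, modulo the periods of $p\,dx$ on the curve. On $\mathcal T_{c,s}$ these periods form the group $2\pi c\mathbb Z$.

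Let $\theta(x,s)=\int_0^x(\omega/X)\,dx'$ be the angle variable, so that $\partial_x\theta>0$ and $d\mu_{c,s}=d\theta/2\pi$. Put
$$b=-\partial_s\theta/\partial_x\theta,\qquad y=p-c-\partial_xv,\qquad G=by-\partial_sv.$$
Hamilton's equations $dx/ds=\partial_pG$ and $dp/ds=-\partial_xG$ become
$$\frac{d\theta}{ds}=0,\qquad \frac{dy}{ds}=-(\partial_xb)\,y.$$
So the flow of $G$ is complete and carries $(\mathcal T_{c,0},\mu_{c,0})$ to $(\mathcal T_{c,s},\mu_{c,s})$.

Since $\theta$ is $1$-periodic in $s$, each trajectory with $y=0$ closes up at $s=1$, even with $x$ lifted to $\mathbb R$. Along it,
$$p\,dx=d(cx+v)-\partial_sv\,ds,$$
so its action is $-\int_0^1\partial_sv\,ds$. Averaging over $\theta$ gives $-\int_0^1\langle\partial_sv\rangle\,ds=-K(c)$. ∎

## 5. Addendum: analytic Hamiltonians

For analytic $H$, one can run (4) for a number of steps proportional to $1/\delta$. This use of Cauchy estimates is Neishtadt's device [N]; see [KW] for its use with slow manifolds.

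**Proposition 4.** *If $H$ is real-analytic in $(x,p,s,\delta)$, including at $\delta=0$, then the locking intervals of Theorem 2(b) have length $O(e^{-a/\delta})$ for some $a>0$, uniformly in $\rho$.*

*Proof.* Let $D_r$ be the set of $(c,s)\in\mathbb C\times(\mathbb C/\mathbb Z)$ with $\operatorname{dist}(c,\mathcal C)<r$ and $|\operatorname{Im}s|<r$. Let $\|\cdot\|_r$ be the supremum over $D_r$ and real $x$. The function $P$ extends holomorphically near the compact set where $\delta=0$ and $e=h(c,s)$, with $c\in\mathcal C$.

Consider one step of (4),
$$c+\partial_xu=P_\delta(x,E-f,s),\qquad u(0)=u(2\pi)=0,$$
with $f\in C(\mathbb T,\mathbb C)$ as a parameter. By the holomorphic implicit function theorem and compactness, there are $r,\eta,M>0$ and a solution $(E,u)$, extending $(h,v)$, defined for $(c,s)\in D_{3r}$, $|\delta|<\eta$ and $\max|f|<\eta$. It is bounded, holomorphic in $(c,s,\delta,f)$, real for real data, and $M$-Lipschitz in $(\delta,f)$ in the supremum norm. The iteration can therefore continue as long as $|f_n|<\eta$.

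We have $f_0=0$, and Cauchy's estimate gives $\|f_1\|_{2r}\le C_1\delta$. Take $\delta$ so small that $2C_1\delta<\eta$. Put $r_n=2r-2Mn\delta$ and $N=\lfloor r/(2M\delta)\rfloor$. Inductively, for $1\le n\le N$, Cauchy's estimate gives
$$\|f_{n+1}-f_n\|_{r_n}\le\frac{\delta}{2M\delta}\,\|u_n-u_{n-1}\|_{r_{n-1}}\le\frac12\,\|f_n-f_{n-1}\|_{r_{n-1}} .$$
Summing these differences gives $\|f_{n+1}\|_{r_n}\le2C_1\delta<\eta$, which justifies the next step.

By (2) and the first equality in (5),
$$|\alpha_\delta-A_N|\le2^{-N}C_1\delta\qquad\text{on }\mathcal C.$$
The Lipschitz bound gives $\|E_N-h\|_r=O(\delta)$ with a constant independent of $N$. So Cauchy's estimate yields $\partial_c^2A_N\ge\kappa/2$ on $\mathcal C$ for small $\delta$.

On a locking interval $[c-\ell,c+\ell]$ the function $\alpha_\delta$ is affine. Hence
$$\tfrac\kappa2\,\ell^2\le A_N(c+\ell,\delta)-2A_N(c,\delta)+A_N(c-\ell,\delta)\le4\cdot2^{-N}C_1\delta .$$
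Since $N\ge r/(2M\delta)-1$, the proposition follows. ∎
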